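\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\z}{\bar{z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Uniqueness of free boundary disks in space forms]
{A short proof of the uniqueness of free boundary disks in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 53A10, 53C42.}

\begin{abstract}
We give a short proof of the theorem of A. Fraser and R. Schoen that a branched
free boundary disk with parallel mean curvature vector in a ball of a space form
is totally umbilic and lies in a totally geodesic submanifold of dimension three.
We work with the Wronskian $u_z\wedge u_{zz}$ of the parametrization in place of a
section of the normal bundle. Umbilicity then follows from the mean value property
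and the scalar maximum principle, with no analysis of the branch points.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns disks in a geodesic ball $B$ of a space $N^n$ of constant
curvature whose boundary lies on $\p B$ and whose conormal is perpendicular to
$\p B$. The minimal ones are the critical points of area when the boundary is free
to slide along the sphere. A. Fraser and R. Schoen \cite{FS} proved that they are
totally geodesic for every $n$. They also proved that if the mean curvature vector
is only assumed to be parallel, then the disk is totally umbilic and its codimension
reduces to one. We give a simpler proof of both statements in the same generality.

For $n=3$ the theorem is due to J. C. C. Nitsche \cite{Ni} in Euclidean space and to
R. Souam \cite{S} in the other space forms, and A. Ros and R. Souam \cite{RS} treated
constant contact angles. In higher codimension, K. Naff and J. J. Zhu \cite{NZ} and
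R. Gao and M. Zhu \cite{GZ} have since considered nonorthogonal boundary conditions.
All of these papers rely on the Hopf differential.

In \cite{FS} the Hopf differential is a section of the complexified normal bundle,
which has to be extended across the branch points. The Codazzi equations show that
this section is holomorphic, and its square, a quartic differential, is used to show
that it vanishes on the boundary. One then chooses a global normal frame and appeals
to uniqueness in the Cauchy problem for a first order elliptic system.

We keep the quartic differential and the boundary argument, both of which are due
to Fraser and Schoen, and we replace the work in the normal bundle. Regard the
conformal parametrization $u$ as a map into the vector space containing the standard
model of $N$, and put
\[
      q=u_{zz}\cdot u_{zz}, \qquad W=u_z\wedge u_{zz}.
\]
These are polynomials in the derivatives of $u$, so there is nothing to extend. The
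zeros of $W$ are exactly the umbilic points and the branch points. The mean curvature
equation has the form $u_{z\z}=\Omega u_z$ with $\Omega$ skew-symmetric, and
differentiating it once gives both $q_{\z}=0$ and $W_{\z}=[\Omega,W]$. The first
identity forces $W$ to vanish on the boundary. The second makes $|e^{\tau|z|^2}W|^2$
subharmonic for large $\tau$, so $W$ vanishes everywhere. Thus no theorem on branch
points or on elliptic systems is needed. For a minimal disk in $\R^n$ we have
$\Omega=0$, and $W$ is simply holomorphic.

The individual devices are familiar, and our contribution is to apply them to $W$.
Exterior products of successive $z$-derivatives are classical in the theory of
minimal spheres begun by E. Calabi \cite{C}. Writing the mean curvature equation with
a skew-symmetric potential is in the spirit of T. Rivi\`ere \cite{R}. The
subharmonicity calculation is Bochner's formula, with an exponential weight of the
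kind introduced by T. Carleman \cite{Ca}. The last step is the usual reduction of
codimension (see \cite{E}). For harmonic maps into $\R^3$, a related passage from the
quartic differential to planarity occurs in work of E. Lenzmann and A. Schikorra
\cite{LS}.

Fraser and Schoen applied their theorem to minimal two-spheres in $\mathbb S^n$ with a
reflection symmetry. We end with a parametrized form of this application in which
branch points are allowed.

\section{Uniqueness results}

Let $D$ be the open unit disk with coordinate $z=x+iy=re^{i\theta}$, and let $n\geq 3$.
A branched immersion $u$ is understood to be conformal, smooth in $D$ and $C^2$ on
$\bar D$, with $du\neq 0$ outside a finite set of branch points in $\bar D$. The other
points are called regular. The regular points of $D$ form a connected open set $D'$.
We write $\Sigma=u(D)$, and we call $u$ proper if $\Sigma\subset B$ and
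$u(\p D)\subset\p B$. The dot product is extended complex bilinearly, and $a\wedge b$
denotes the skew-symmetric linear map
\[
       (a\wedge b)X=(b\cdot X)\,a-(a\cdot X)\,b,
\]
which is zero exactly when $a$ and $b$ are linearly dependent. The functions $q$ and
$W$ defined above are continuous on $\bar D$.

\begin{theorem}[Fraser--Schoen] \label{flat}
If a proper branched minimal immersion $u$ of $D$ into the unit ball $B$ of $\R^n$ is
orthogonal to $\p B$ along $\p D$, then its image is the intersection of $B$ with a
plane through the origin.
\end{theorem}

\begin{proof}
Differentiating $u_z\cdot u_z=0$ gives $u_{zz}\cdot u_z=0$. At a regular point the
tangential part of $u_{zz}$ is therefore a multiple of $u_z$. Writing $\sigma$ for the
normal part, we have
\begin{equation} \label{split}
      u_{zz}=\alpha u_z+\sigma, \qquad q=\sigma\cdot\sigma, \qquad W=u_z\wedge\sigma.
\end{equation}
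From $2z\p_z=r\p_r-i\p_\theta$ we get
\begin{equation} \label{polar}
      4z^2u_{zz}=u_{rr}-u_r-u_{\theta\theta}-2i(u_{r\theta}-u_\theta)
      \quad\mbox{on } \p D.
\end{equation}
The boundary condition says that $u_r=\lambda u$ on $\p D$, with $\lambda\neq 0$ at
regular points. At such points
$u_{r\theta}=(\lambda_\theta/\lambda)u_r+\lambda u_\theta$ is tangent to the surface.
So $z^2\sigma$ is a real vector by (\ref{polar}), and $z^4q=|z^2\sigma|^2$.

Because $u$ is harmonic, $u_z$, $q$ and $W$ are holomorphic. The mean value property
gives
\begin{equation} \label{mean}
      \int_{\p D}|z^2\sigma|^2\,d\theta=\int_{\p D}z^4q\,d\theta=0.
\end{equation}
Hence $W=0$ on $\p D$, and so $W\equiv 0$. This means that the ratios of the
components of $u_z$ are constant, so $u_z$ is a scalar function times a fixed complex
vector. Thus $\Sigma$ lies in an affine plane $\Pi$, which contains the origin since
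$u_r=\lambda u$ on $\p D$. As $D'$ is connected, the conformal map
$u:D\to B\cap\Pi$ is holomorphic for one of the orientations of $\Pi$. It is therefore
open, and being proper it is onto.
\end{proof}

In the general case $W$ need not be holomorphic, but it still obeys a maximum principle.

\begin{theorem}[Fraser--Schoen] \label{main}
Suppose that $B$ is a geodesic ball in a space $N^n$ of constant curvature, and that
$u:D\to B$ is a proper branched immersion which is orthogonal to $\p B$ along $\p D$.
If the mean curvature vector $H$ is parallel on $D'$, then $\Sigma$ is totally umbilic
and lies in a totally geodesic submanifold of dimension three. If $H=0$, then $\Sigma$
is a totally geodesic disk through the center of $B$.
\end{theorem}

\begin{proof}
Scale so that the curvature $c$ is $0$, $1$ or $-1$. We may take $N\subset\R^{n+1}$ to
be, respectively, the hyperplane $\xi_0=1$, the unit sphere, or the hyperboloid
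$\xi\cdot\xi=-1$, $\xi_0>0$. In the last case the dot product is the Lorentz product.
Normalize $H$ to be half the trace of the second fundamental form, and on $D'$ set
\[
      E=u_z\cdot u_{\z}, \qquad h=H-cu, \qquad \Omega=h\wedge u_{\z}.
\]
Then $h$ is the mean curvature vector of $\Sigma$ in $\R^{n+1}$, so $h\cdot u_z=0$ and
\begin{equation} \label{first}
      (u_z)_{\z}=Eh=\Omega u_z.
\end{equation}
The assumption on $H$ says that the derivatives of $h$ are tangent to $\Sigma$. In
particular $\kappa=h\cdot h=|H|^2+c$ is constant. Since
$h_z\cdot u_{\z}=-h\cdot u_{z\z}=-\kappa E$, we have $h_z=-\kappa u_z+\beta u_{\z}$ for
some function $\beta$. Since also $h\wedge u_{z\z}=0$, it follows that
\begin{equation} \label{omega}
      \Omega_z=-\kappa\,u_z\wedge u_{\z}.
\end{equation}
Differentiating (\ref{first}) with respect to $z$ now gives
\[
      (u_{zz})_{\z}=\Omega u_{zz}-\kappa Eu_z.
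\]
The last term disappears when we take the dot product with $u_{zz}$ or the wedge
product with $u_z$. By the skew-symmetry of $\Omega$ we obtain, on $D'$,
\begin{equation} \label{key}
\begin{split}
      q_{\z}&=2u_{zz}\cdot\Omega u_{zz}=0, \\
      W_{\z}&=(\Omega u_z)\wedge u_{zz}+u_z\wedge(\Omega u_{zz})=[\Omega,W].
\end{split}
\end{equation}
As $q$ is smooth in $D$, it is holomorphic in all of $D$.

We first show that $W=0$ on $\p D$. Formulas (\ref{split}) and (\ref{polar}) used
nothing beyond conformality, so they remain valid. The vector $u_{zz}$ is tangent to
$N$. This is clear if $c=0$, and otherwise it follows from
$u_{zz}\cdot u=-u_z\cdot u_z=0$. Hence $\sigma$ is tangent to $N$. It is the value on
$(\p_z,\p_z)$ of the second fundamental form of $\Sigma$ in $N$, and it vanishes exactly
at the umbilic points. Let $B$ have center $p$ and radius $R$. The normal to $\p B$ in
$N$ at $\xi$ is spanned by $k\xi-p$, where $k=1$, $\cos R$ or $\cosh R$ in the three
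cases. The boundary condition is therefore
\begin{equation} \label{free}
      u_r=\lambda(ku-p) \quad\mbox{on } \p D,
\end{equation}
with $\lambda\neq 0$ at regular points. At such points
$u_{r\theta}=(\lambda_\theta/\lambda)u_r+k\lambda u_\theta$ is tangent to the surface,
so $z^2\sigma$ is real by (\ref{polar}). The dot product is positive definite on real
vectors tangent to $N$, so (\ref{mean}) holds again and gives $\sigma=0$ at the regular
points of $\p D$. At a branch point $W=0$ because $u_z=0$. Thus $W$ vanishes on $\p D$,
and indeed on the whole boundary of the open set $D'$.

Next we show that $W\equiv 0$. Give the space of complex $(n+1)\times(n+1)$ matrices its
standard positive definite Hermitian product $\langle\ ,\ \rangle$, and let $M$ be the
operator $[\Omega,\,\cdot\,]$ on this space. The field $H$ has constant length and is
tangent to $N$ at points of the compact set $u(\bar D)$, so its components are bounded.
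Hence $M$ is bounded on $D'$, and so is $M_z$ by (\ref{omega}). For a constant $\tau>0$
put
\[
      f=e^{\tau|z|^2}W, \qquad P=M+\tau zI.
\]
By (\ref{key}) we have $f_{\z}=Pf$. Since $[P^*,P]=[M^*,M]$ and $P_z=M_z+\tau I$,
\begin{align*}
      (|f|^2)_{z\z}
      &=|f_z|^2+|Pf|^2+2\re\langle Pf_z+P_zf,f\rangle \\
      &=|f_z+P^*f|^2+\langle[P^*,P]f,f\rangle+2\re\langle P_zf,f\rangle \\
      &\geq\left(2\tau-\|M\|^2-2\|M_z\|\right)|f|^2,
\end{align*}
where $\|\cdot\|$ is the operator norm. For large $\tau$ the function $|f|^2$ is
therefore subharmonic on $D'$. It is continuous on $\bar D$ and zero on the boundary of
$D'$, so it vanishes identically. Thus $\sigma=0$ on $D'$, and $\Sigma$ is totally umbilic.

Finally we reduce the codimension. On $D'$ we now have
\[
      u_{zz}=\alpha u_z, \qquad u_{z\z}=Eh, \qquad h_z=-\kappa u_z+\beta u_{\z}.
\]
So the first derivatives of the four vectors $u,u_x,u_y,h$ are linear combinations of
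these same vectors, with smooth coefficients. By uniqueness for linear ordinary
differential equations, a linear functional that annihilates all four at a point
$z_0\in D'$ does so along every smooth path in $D'$ starting at $z_0$. Hence $u(\bar D)$
lies in the linear subspace $L$ spanned by $u,u_x,u_y,H$ at $z_0$. In each of the three
models $N\cap L$ is totally geodesic. Its dimension is three if $H\neq 0$ and two if
$H=0$, and it contains $p$ by (\ref{free}). When $H=0$, the map $u:D\to B\cap L$ is onto
as in the proof of Theorem \ref{flat}, and we may enlarge $N\cap L$ to a totally geodesic
submanifold of dimension three.
\end{proof}

The inclusion $\Sigma\subset B$ was used only to show that a minimal disk covers
$B\cap L$. For the rest of the proof, condition (\ref{free}) is enough.

\begin{corollary}
Let $\rho$ be the reflection of $\R^{n+1}$ in a hyperplane through the origin. If a
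branched minimal immersion $u:\mathbb C\cup\{\infty\}\to\mathbb S^n$ satisfies
$u(1/\z)=\rho\,u(z)$, then its image lies in a great two-sphere.
\end{corollary}

\begin{proof}
Let $p$ be a unit normal to the hyperplane. On $\p D$ we have $\rho u=u$ and
$\rho u_r=-u_r$, so (\ref{free}) holds with $R=\pi/2$. By the preceding proof,
$u(\bar D)$ lies in a three dimensional linear subspace $L$ containing $p$. Such a
subspace is invariant under $\rho$, so it contains the other half of the surface as well.
\end{proof}

\end{document}
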